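\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\prop}{{\operatorname{prop}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wtd}{\widetilde}
\newcommand{\tois}{\xrightarrow{\sim}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
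\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{The homotopy type of the space of non-linear proper Fredholm maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak homotopy type of the space of proper Fredholm maps between any two infinite dimensional Banach spaces $E$ and $F$. In index $n$, if non-empty, it is the homotopy quotient of $\GL(F)\times\Omega^{\infty+n}\mathbb{S}$ by the stable orthogonal group. For Hilbert space the component of the identity is $G/O$. We also classify families of proper Fredholm maps that are equivariant under a compact Lie group, in terms of twisted equivariant stable cohomotopy. The maps need only be $C^1$, and the Banach spaces need not have smooth partitions of unity.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $F$ be real, infinite dimensional Banach spaces, and fix $1\le r\le\infty$. We write $\F_n^\prop(E,F)$ for the space of (non-linear) proper Fredholm maps $E\to F$ of class $C^r$ and index $n$, topologized so that its paths are the proper Fredholm homotopies. This paper determines the weak homotopy type of this space. It also classifies families of proper Fredholm maps that are equivariant under a compact Lie group.

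For compact perturbations of a linear operator the link with stable homotopy goes back to \v{S}varc \cite{Svarc}, see also \cite{Geba}. Bauer and Furuta \cite{BauerFuruta} attached a stable cohomotopy class to equivariant families of such maps. General proper Fredholm maps were classified by framed cobordism in \cite{ElworthyTromba}, on suitable Banach manifolds, and in \cite{AbbondandoloRot,AbbondandoloRot2}, on Hilbert manifolds. From this Rot and Toussaint \cite{RotToussaint} deduced that for separable Hilbert space the set of proper homotopy classes is $\pi_n^S/\pm$. These cobordism classifications concern path components, and they rest on transversality and on smooth partitions of unity. The first tool fails under a group action, and for $C^1$ maps of positive index. The second fails on $\ell^1$, on $C[0,1]$ and on H\"older spaces, which have no $C^1$ bump functions \cite{DGZ}. For arbitrary Banach spaces there is an integer degree in index zero \cite{FPR,BenevieriFuri,ZvyaginRatiner}, but we know of no classification. We use neither tool. On the other hand, our domains are linear spaces and not manifolds.

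Our starting point is the suspension map of \cite{RotToussaint}, together with its symmetries. Let $L$ belong to the space $\Phi_n(E,F)$ of Fredholm operators of index $n$; if there is no such operator then $\F^\prop_n(E,F)$ is empty. For large $k$ there are splittings $E=\R^{n+k}\oplus E_k$ and $F=\R^k\oplus F_k$ such that $L$ maps $E_k$ isomorphically onto $F_k$. They give a map
\begin{equation}\label{eq:Suspension}
\cS:\GL(F)\times\F^\prop_n(\R^{n+k},\R^k)\to\F^\prop_n(E,F),\qquad (A,g)\mapsto A\circ(g\oplus L|_{E_k}),
\end{equation}
which is constant on the orbits of the action $T\cdot(A,g)=(AT^{-1},T\circ g)$ of $O(k)$. As $k$ grows the second factor approximates
\[Q_n:=\colim_k\Map(S^{n+k-1},S^{k-1})\simeq\Omega^{\infty+n}\mathbb{S},\]
whose $m$-th homotopy group is the stable stem $\pi^S_{n+m}$. Let $O=\colim_kO(k)$, and denote homotopy quotients by $(-)_{hO}$. Our main result is a non-linear counterpart of the Atiyah-J\"anich theorem.

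\begin{theorem}\label{thm:Main}
If $\Phi_n(E,F)\ne\emptyset$, suspension induces a weak homotopy equivalence
\[(\GL(F)\times Q_n)_{hO}\simeq\F_n^\prop(E,F).\]
The map $\F_n^\prop(E,F)\to\Phi_n(E,F)$, $f\mapsto\dd f(0)$, is a Serre fibration whose fibres are weakly equivalent to $Q_n$.
\end{theorem}

On path components this solves the classification problem in every Banach space.

\begin{corollary}\label{cor:Components}
If $\Phi_n(E,F)\ne\emptyset$, the proper homotopy classes of index $n$ are in bijection with
\[\bigl(\pi_0\GL(F)\times\pi_n^S\bigr)/\{\pm1\},\]
where $-1$ acts by a hyperplane reflection on the first factor and by inversion on the second. A map is properly homotopic to a non-surjective map if and only if its class in $\pi_n^S/\pm$ is zero.
\end{corollary}

The group $\GL(F)$ is contractible for Hilbert spaces \cite{Kuiper}, and also for $\ell^p$, $L^p[0,1]$ and $C[0,1]$, where $1\le p\le\infty$, see \cite{Mityagin}. In all these cases we find the set $\pi_n^S/\pm$ of \cite{RotToussaint}. The identification of $\alpha$ with $-\alpha$ turns out to be the bottom degree of the $J$-homomorphism, which governs all the higher homotopy groups as well.

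\begin{corollary}\label{cor:Kuiper}
Let $\GL(F)$ be contractible, and let $f\in\F_n^\prop(E,F)$ have class $\pm\alpha\in\pi_n^S/\pm$. For $m\ge2$ there is an exact sequence
\[\pi_m(O)\xrightarrow{J\cdot\alpha}\pi^S_{n+m}\to\pi_m\bigl(\F_n^\prop(E,F),f\bigr)\to\pi_{m-1}(O)\xrightarrow{J\cdot\alpha}\pi^S_{n+m-1}.\]
The path component of the identity in $\F^\prop_0(F,F)$ is weakly equivalent to $G/O$.
\end{corollary}

Here $G/O$ is the homotopy fibre of $BO\to BG$, the classifying space for normal invariants in smooth surgery \cite{MadsenMilgram}. So Kuiper's theorem fails for non-linear proper Fredholm maps of degree one: they form a space with $\pi_2=\Z/2\Z$ and $\pi_4=\Z$.

Now let a compact Lie group $\Gamma$ act on $E$, on $F$ and on a compact metrizable space $X$. The linearization of a family $f=(f_p)_{p\in X}$ is the family of operators $\dd f_p(0)$. We denote by $\F^\prop_L[X]$ the set of equivariant proper Fredholm families with linearization $L$, modulo proper homotopy through such families. Its finite dimensional counterpart $\omega_\Gamma(X;L)$ is the set of stable classes of equivariant fibrewise maps between two sphere bundles whose difference is the index bundle of $L$, see Section~\ref{sec:FiniteType}. When every irreducible representation occurs infinitely often in $E$, and $X$ is a finite $\Gamma$-CW complex, this is the equivariant stable cohomotopy of $X$ twisted by $\ind L$.

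\begin{theorem}\label{thm:Families}
For every continuous equivariant family $L:X\to\Phi(E,F)$, suspension is a bijection
\[\cS:\omega_\Gamma(X;L)\tois\F^\prop_L[X].\]
\end{theorem}

The inverse, which we call the degree, is thus a complete invariant. In Section~\ref{sec:Equivariant} we check that for a monopole map with $b_1=0$ it is the Bauer-Furuta invariant. We also obtain an equivariant form of the main theorem of \cite{RotToussaint}. Let $\pi^\Gamma_\alpha$, for $\alpha\in RO(\Gamma)$, be the equivariant stable stems. Let $\mathcal E$ be the group of units of the Burnside ring $\pi_0^\Gamma$ generated by the maps $-\id:S^T\to S^T$, with $T$ an irreducible representation.

\begin{corollary}\label{cor:Equivariant}
Let $\H$ be a separable Hilbert $\Gamma$-space that contains each irreducible representation infinitely often. The equivariant proper homotopy classes of equivariant proper Fredholm maps $\H\to\H$ are in bijection with
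\[\coprod_{\alpha\in RO(\Gamma)}\pi_\alpha^\Gamma/\mathcal E.\]
\end{corollary}

All of this rests on one deformation. Following \cite{RotToussaint}, we speak of finite type when a map is non-linear in only finitely many variables, see Definition~\ref{def:Family}.

\begin{theorem}\label{thm:Reduction}
Let $f$ be an equivariant proper Fredholm family over $X$, of finite type over a closed invariant subset $Y$. Then $f$ is properly homotopic to a family of finite type, by an equivariant homotopy that fixes the linearization and is of finite type over $Y\times I$.
\end{theorem}

To prove it we rescale $f$ around a finite dimensional subspace, as in the Alexander trick or the deformation to the normal cone. This destroys properness and creates new zeros. However, both defects come from compact sets, so finitely many linear functionals detect them. Cut-off functions in finitely many variables are then enough to remove them.

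Section~\ref{sec:Reduction} fixes the notation and contains the proof of Theorem~\ref{thm:Reduction}. Section~\ref{sec:FiniteType} relates finite type maps to stable cohomotopy and derives Theorem~\ref{thm:Families}. Theorem~\ref{thm:Main} and its corollaries are the subject of Section~\ref{sec:Main}, and Section~\ref{sec:Equivariant} treats the equivariant applications.

\section{The reduction theorem}\label{sec:Reduction}

The group $\Gamma$ acts linearly on $E$ and $F$, and the action maps $\Gamma\times E\to E$ and $\Gamma\times F\to F$ are continuous. After renorming, it acts by isometries. It acts on operators by conjugation, and trivially on $I=[0,1]$. Maps and homotopies are equivariant, and subspaces and inner products are invariant, except for local constructions that we afterwards average over $\Gamma$. Families of operators are continuous in norm. We call a subspace \emph{cofinite} if it is closed, invariant and of finite codimension.

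\begin{definition}\label{def:Family}
A continuous map $f:X\times E\to F$, $(p,x)\mapsto f_p(x)$, is a $C^r$ family if its derivatives in $x$ of orders up to $r$ exist and are continuous in $(p,x)$. It is a Fredholm family if in addition each $\dd f_p(x)$ is Fredholm. It is of finite type over $Y\subset X$ if there is a cofinite subspace $E'$ such that $\dd f_p(x)|_{E'}$ is independent of $x$ for every $p\in Y$. When $Y=X$ we simply say that $f$ is of finite type.
\end{definition}

A family is proper if it is proper as a map $X\times E\to F$, and a proper homotopy is a proper Fredholm family over $X\times I$. In particular homotopies need only be continuous in time. Proper maps between metric spaces are closed. Hence the norm of a proper map is bounded away from zero on any closed set on which it does not vanish. Adding a continuous map with relatively compact image preserves properness.

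The first lemma collects standard linear facts, cf.~\cite[Appendix]{Atiyah}. We include the proofs because of the group action.

\begin{lemma}\label{lem:Linear}
\begin{enumerate}[(i)]
\item Every cofinite subspace has an invariant complement. Every compact subset of $E\setminus\{0\}$ is disjoint from some cofinite subspace.
\item For $L:X\to\Phi(E,F)$ there is a cofinite subspace $E'$ on which every $L_p$ is injective. For any such $E'$ the operators $L_p|_{E'}$ have a continuous family of left inverses $R_p:F\to E'$. Thus
\[\coker_{E'}L:=\bigcup_{p\in X}F/L_p(E')\cong\ker R\]
is a $\Gamma$-vector bundle of finite rank over $X$.
\item Let $L:X\times I\to\Phi(E,F)$ be injective on $E'$. There is $U:X\times I\to\GL(F)$ with $U_{p,0}=\id$ and $U_{p,t}L_{p,0}=L_{p,t}$ on $E'$. If, for some $p$, the restriction $L_{p,t}|_{E'}$ is independent of $t$, then $U_{p,t}=\id$. If all $L_{p,t}-L_{p,0}$ are compact, so are all $U_{p,t}-\id$.
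\end{enumerate}
\end{lemma}

\begin{proof}
(i) To find a complement, average a projection. Let $x\ne0$ and choose $\ell_0\in E^*$ with $\ell_0(x)\ne0$. By the Peter-Weyl theorem there is a representative function $\varphi$ on $\Gamma$ such that the functional $\ell=\int\varphi(g)\,\ell_0(g\,\cdot)\,\dd g$ does not vanish at $x$. The translates of $\ell$ span a finite dimensional space, so their common kernel is cofinite, and it misses $x$. The claim for compact sets follows from the finite intersection property.

(ii) Fredholm operators are proper on closed bounded sets. So the unit vectors in the kernels of the $L_p$ form a compact set, and (i) gives $E'$. If $R$ is a left inverse at $p_0$, then $(RL_p|_{E'})^{-1}R$ is one for $p$ near $p_0$. Patch these by a partition of unity, and replace the result by $\int g^{-1}R_{gp}\,g\,\dd g$. This integral is taken in the strong sense. It is norm continuous in $p$ because $(g,p)\mapsto R_{gp}$ is.

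(iii) Subdivide $I$ so finely that $\|(L_{p,t}-L_{p,t_i})R_{p,t_i}\|<1$ for $t\in[t_i,t_{i+1}]$. On this interval put $U_{p,t}=\bigl(\id+(L_{p,t}-L_{p,t_i})R_{p,t_i}\bigr)U_{p,t_i}$.
\end{proof}

Part (ii) has a non-linear version.

\begin{lemma}\label{lem:Separation}
Let $f$ be a Fredholm family and let $K\subset X\times E$ be compact and invariant. There is a cofinite subspace $E'$ such that $\dd f_p(x)$ is injective on $E'$ for $(p,x)\in K$, and such that $f_p(x)\ne f_p(y)$ whenever $(p,x),(p,y)\in K$ and $0\ne x-y\in E'$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:Linear}(ii) gives a subspace $E_1$ with the first property. Consider the set of non-zero differences $x-y\in E_1$ with $(p,x),(p,y)\in K$ and $f_p(x)=f_p(y)$. Suppose that a sequence $x_j-y_j$ of them tends to zero. We may assume that $(p_j,x_j)\to(p,x)$. The operators $\int_0^1\dd f_{p_j}(y_j+\theta(x_j-y_j))\,\dd\theta$ annihilate $x_j-y_j$ and converge to $\dd f_p(x)$, which is bounded below on $E_1$. This is impossible. The set of differences is therefore a compact subset of $E\setminus\{0\}$, and we shrink $E_1$ using Lemma~\ref{lem:Linear}(i).
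\end{proof}

Smooth approximation is only needed in finitely many variables.

\begin{lemma}\label{lem:Approximation}
Let $N$ be a finite dimensional representation, let $\kappa:X\times N\to F$ be continuous and let $\varepsilon>0$. There is a $C^\infty$ family $\wtd\kappa$ with $\|\wtd\kappa-\kappa\|\le\varepsilon$ everywhere, and with $\wtd\kappa_p=0$ whenever $\kappa_p=0$.
\end{lemma}

\begin{proof}
As $X$ is compact, there are a locally finite smooth partition of unity $(\varphi_i)$ on $N$ and points $v_i$ with $\|\kappa_p(v)-\kappa_p(v_i)\|\le\varepsilon$ for all $p$ and all $v\in\operatorname{supp}\varphi_i$. Average $\sum_i\varphi_i(v)\kappa_p(v_i)$ over $\Gamma$.
\end{proof}

Next we show that the linearization of a proper family can be moved at will. Below, $\chi$ denotes an invariant smooth function on a finite dimensional representation that has compact support and equals $1$ near the origin.

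\begin{lemma}\label{lem:Lifting}
Let $f$ be a proper Fredholm family and let $L:X\times I\to\Phi(E,F)$ satisfy $L_{p,0}=\dd f_p(0)$. There is a proper homotopy $f_{p,t}$ that starts at $f$ and has linearization $L$. It is stationary at each $p$ at which $L$ is stationary. If $f$ is of finite type over $Y$, the homotopy is of finite type over $Y\times I$.
\end{lemma}

\begin{proof}
Take $E'$ and $U$ from Lemma~\ref{lem:Linear}, and let $P$ be a projection with kernel $E'$. Put
\[f_{p,t}(x)=U_{p,t}f_p(x)+\chi(Px)\,(L_{p,t}-U_{p,t}L_{p,0})Px.\]
The first term is proper and the second has compact image. Since $L_{p,t}-U_{p,t}L_{p,0}$ vanishes on $E'$, the linearization is $L$. The other claims can be read off from the formula.
\end{proof}

The following construction takes the place of the extension theorems of \cite{ElworthyTromba,AbbondandoloRot}. Let $q=(q_p)_{p\in X}$ be a norm continuous family of bounded positive semi-definite quadratic forms on $E$, with $q_{gp}(gx)=q_p(x)$. For a Fredholm family $f$ define
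\begin{equation}\label{eq:Stretch}
f^q_p(x):=\rho\,f_p(x/\rho),\qquad\rho=\sqrt{1+q_p(x)}.
\end{equation}
This only involves the values of $f$ on $\{q<1\}$. The operator $\dd f^q_p(x)-\dd f_p(x/\rho)$ has rank at most one. It vanishes on the null space of $q_p$, and it is zero when $x=0$. Hence $f^q$ is a Fredholm family with the same linearization as $f$. If all $q_p$ vanish on one cofinite subspace, then $f^q$ is of finite type over any set over which $f$ is.

\begin{lemma}\label{lem:Stretch}
If $f$ is proper on $\{q\le1\}\subset X\times E$ and has no zeros on $\{q=1\}$, then $f^q$ is proper. In particular, if $f$ is proper and its zeros lie in $\{q<1\}$, then $f^{tq}$, $t\in I$, is a proper homotopy from $f$ to $f^q$.
\end{lemma}

\begin{proof}
Suppose that $f^q_{p_j}(x_j)$ converges, and write $y_j=x_j/\rho_j$, so that $q_{p_j}(y_j)=1-\rho_j^{-2}$. We may assume that $1/\rho_j\to a\in[0,1]$. Then $f_{p_j}(y_j)$ converges, so a subsequence of $(p_j,y_j)$ has a limit $(p,y)$. If $a=0$ then $f_p(y)=0$ and $q_p(y)=1$, which is excluded. Thus $a>0$ and the subsequence of $x_j$ converges to $y/a$. For the second claim apply the first over $X\times I$.
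\end{proof}

The last lemma replaces the choice of a regular value. It puts the zero set, however singular, in a finite dimensional graph away from which $f$ grows linearly.

\begin{lemma}\label{lem:Graph}
Let $f$ be a proper Fredholm family. There are a splitting $E=V\oplus E'$ with $E'$ cofinite, a $C^r$ family $\tau:X\times V\to E'$ and a constant $c>0$ such that
\[\|f_p(v+w)\|\ge c\min\{1,\|w-\tau_p(v)\|\}\qquad\text{for all }p\in X,\ v\in V,\ w\in E'.\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Separation} to the compact set $Z=f^{-1}(0)$ to get $E'$, and choose a complement $V$. The inequality at $(p,v)$ is equivalent to the following condition on all $w\in E'$:
\begin{equation}\label{eq:Convex}
\|f_p(v+w)\|<c\quad\Longrightarrow\quad\|w-\tau_p(v)\|\le c^{-1}\|f_p(v+w)\|.
\end{equation}
This is a closed convex condition on $\tau_p(v)$. It is invariant under $\Gamma$ and it persists when $c$ is decreased.

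Let $(p_0,v_0+w_0)\in Z$ and let $R$ be a left inverse of $\dd f_{p_0}(v_0+w_0)|_{E'}$. The implicit function theorem gives a neighbourhood $\cO$ of $(p_0,v_0)$, an open ball $D\subset E'$ around $w_0$, and a $C^r$ family $\tau:\cO\to D$ with $Rf_p(v+\tau_p(v))=0$. We can arrange that $\|R\,\dd f_p(v+w)|_{E'}-\id\|\le\frac12$ on $\cO\times D$. On this set we then have
\[\|w-\tau_p(v)\|\le2\|R\|\,\|f_p(v+w)\|.\]
By the choice of $E'$, the map $f_{p_0}$ has no other zero in $v_0+E'$. Since $f$ is proper, we can shrink $\cO$ so that $\|f\|$ is bounded away from zero on $\cO\times(E'\setminus D)$. So \eqref{eq:Convex} holds on $\cO$ for some $c>0$.

Finitely many such sets $\cO$ cover a compact neighbourhood of the projection of $Z$ to $X\times V$. Outside this neighbourhood $\|f\|$ is bounded away from zero, so \eqref{eq:Convex} holds there with $\tau=0$ and $c$ small. Take the least of these constants, patch the local solutions by a partition of unity that is smooth in $v$, and average over $\Gamma$.
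\end{proof}

Here is Theorem~\ref{thm:Reduction} once more, followed by its proof.

\begin{theorem*}
Let $f$ be a proper Fredholm family over $X$, of finite type over $Y$. Then $f$ is properly homotopic to a family of finite type, by a homotopy that fixes the linearization and is of finite type over $Y\times I$.
\end{theorem*}

\begin{proof}
We let the linearization vary until the last step, and we usually omit $p$ from the notation.

\underline{Straightening:} Take $V$, $E'$, $\tau$ and $c$ from Lemma~\ref{lem:Graph}. The homotopy $f(v+w+t\tau(v))$ is proper, because it is the composition of $f$ with a family of diffeomorphisms. It is of finite type over $Y\times I$. We may therefore assume that
\begin{equation}\label{eq:Growth}
\|f(v+w)\|\ge c\min\{1,\|w\|\},\qquad v\in V,\ w\in E'.
\end{equation}
All zeros now lie in $X\times V$. Choose an inner product on $V$ whose closed unit ball $B$ contains them in its interior. Lemma~\ref{lem:Separation}, applied to the compact set
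\[K:=f^{-1}\bigl(f(X\times B)\bigr)\supset X\times B,\]
gives a cofinite subspace $E''$, which we may take inside $E'$. Choose a complement $V'$ of $E''$ in $E'$, with an inner product and closed unit ball $B'$. We write points of $E$ as
\[x=v+w=v+v'+u,\qquad v\in V,\quad w\in E',\quad v'\in V',\quad u\in E''.\]

\underline{Rescaling:} For $(s,t)\in I^2$ put
\[\Delta_{s,t}(x):=\int_0^1\dd f(sv+\theta tw)\,w\,\dd\theta=\begin{cases}t^{-1}\bigl(f(sv+tw)-f(sv)\bigr),&t>0,\\ \dd f(sv)\,w,&t=0.\end{cases}\]
We claim that $\Delta$ is proper on
\[M:=X\times I^2\times(B\times B'\times E'').\]
Consider a sequence in $M$ along which the values $\Delta_j$ converge. We may assume that $p_j,s_j,t_j,v_j,v_j'$ converge to $p,s,t,v,v'$. The sequence
\[f_{p_j}(s_jv_j+t_jw_j)=f_{p_j}(s_jv_j)+t_j\Delta_j\]
converges. As $f$ is proper, we may assume that $t_jw_j$ has a limit $\bar w$. If $t>0$ we are done. If $t=0$, then $\bar w\in E''$, since $t_jv_j'\to0$, and $f_p(sv+\bar w)=f_p(sv)$. Both $(p,sv+\bar w)$ and $(p,sv)$ lie in $K$, so $\bar w=0$ by the choice of $E''$. It follows that the operators $A_j=\int_0^1\dd f_{p_j}(s_jv_j+\theta t_jw_j)\,\dd\theta$ converge in norm to $\dd f_p(sv)$, which is bounded below on $E''$. Since $A_ju_j=\Delta_j-A_jv_j'$ converges, so does $u_j$. This proves the claim.

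Apply Lemma~\ref{lem:Linear}(iii) over $X\times B$, with $s$ running from $1$ to $0$. We get $U_s(v)\in\GL(F)$ with $U_1(v)=\id$ and $U_s(v)\,\dd f(v)=\dd f(sv)$ on $E''$. For $v\in B$ define
\begin{align*}
b_s(v+v')&:=U_s(v)\bigl(f(v)+\dd f(v)v'\bigr)-\dd f(sv)v',\\
H_{s,t}(x)&:=b_s(v+v')+\Delta_{s,t}(x).
\end{align*}
The map $H$ is continuous. It is proper on $M$, because $b$ has compact image there. We have $b_1(v+v')=f(v)$, and
\begin{equation}\label{eq:Edges}
H_{1,1}=f,\qquad H_{s,0}(x)=U_s(v)H_{1,0}(x).
\end{equation}

\underline{Isolating the zeros:} Let $\Lambda\subset I^2$ be the union of the edges $\{s=1\}$ and $\{t=0\}$. Since $\dd f$ is continuous and $X\times B$ is compact, there is $\delta\in(0,1)$ such that
\[\|H_{1,t}(x)-f(x)\|=\|\Delta_{1,t}(x)-\Delta_{1,1}(x)\|\le\tfrac c2\|w\|\]
for $t\in I$, $v\in B$ and $\|w\|<\delta$. By \eqref{eq:Growth} and \eqref{eq:Edges}, every zero of $H$ in $M$ with $(s,t)\in\Lambda$ is therefore of one of two kinds. Either $w=0$ and $f(v)=0$, or $\|w\|\ge\delta$.

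The components $w$ of the zeros of the second kind form a compact subset of $E'\setminus\{0\}$. By Lemma~\ref{lem:Linear}(i) this set misses a cofinite subspace $E'''$. Choose an inner product on $E/E'''$ for which $|[w]|>1$ on this set, and put
\[q(x):=|v|^2+|v'|^2+|[w]|^2.\]
This form vanishes on a cofinite subspace. The cylinder $C=\{q\le1\}$ lies in $B\times B'\times E''$, so $H$ is proper on $X\times I^2\times C$. For $(s,t)\in\Lambda$ the zeros of $H_{s,t}$ in $C$ are exactly the zeros of $f$, and these lie in $\{q<1\}$.

\underline{Restoring differentiability:} The derivative of $\Delta_{s,t}$ in $v$ can be unbounded as $t\to0$, so we move off the edge $\{t=0\}$. The set of $(s,t)$ for which $H_{s,t}$ has a zero on $X\times\{q=1\}$ is compact and disjoint from $\Lambda$. Hence for small $t_0>0$ it is also disjoint from the polygonal path
\[\gamma:\quad(1,1)\to(1,t_0)\to(0,t_0)\to(0,0).\]
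By properness there is $\varepsilon>0$ with $\|H\|\ge2\varepsilon$ on $X\times\gamma\times\{q=1\}$.

Extend $b_s(v+v')-f(v)$ to all of $V\oplus V'$ using the radial retraction $V\to B$. Apply Lemma~\ref{lem:Approximation} to it over $X\times I$, and add $f(v)$ back. This gives a $C^r$ family $\wtd b$ on $V\oplus V'$ that is $\varepsilon$-close to $b$ for $v\in B$ and satisfies $\wtd b_1(v+v')=f(v)$. Put
\[\wtd H_{s,t}(x):=\wtd b_s(v+v')+\Delta_{s,t}(x),\qquad(s,t)\in\gamma,\ x\in E.\]
This is a $C^r$ family over $X\times\gamma$. That is clear for $t\ge t_0$. On the last segment $s=0$, and the $j$-th derivative of $\Delta_{0,t}$ in $w$ is $t^{j-1}\dd^jf(tw)$, which is continuous up to $t=0$. Moreover
\[\dd\wtd H_{s,t}(x)|_{E''}=\dd f(sv+tw)|_{E''}.\]
This formula shows that $\wtd H$ is Fredholm, that it is of finite type over $Y\times\gamma$, and that $\wtd H_{0,0}$ is of finite type over all of $X$.

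The family $\wtd H$ is proper on $X\times\gamma\times C$ and has no zeros on $\{q=1\}$. Also $\wtd H_{1,1}=f$. Lemma~\ref{lem:Stretch} now gives proper homotopies
\begin{equation}\label{eq:Homotopy}
f\simeq f^q=\wtd H^q_{1,1}\simeq\wtd H^q_{0,0}.
\end{equation}
They are of finite type over $Y$ throughout, and they end in a family of finite type.

\underline{Fixing the linearization:} Let $h_{p,t}$ be the whole homotopy constructed so far, starting at the original family. Apply Lemma~\ref{lem:Lifting} over $X\times I$ to the operators $\dd h_{p,(1-s)t}(0)$, $s\in I$. At $s=1$ we obtain a proper homotopy with the same starting point and with constant linearization. It is of finite type over $Y\times I$ and over $X\times\{1\}$.
\end{proof}

Suppose that $f$ has no zeros. Then $H_{s,t}$ has no zeros in $C$ for $(s,t)\in\Lambda$, and we can choose $t_0$ and $\varepsilon$ using all of $C$ instead of $\{q=1\}$. Hence \eqref{eq:Homotopy} yields the following addendum.

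\begin{lemma}\label{lem:NoZeros}
A proper Fredholm family without zeros is properly homotopic to a family of finite type without zeros. \qed
\end{lemma}

\section{Finite type maps and stable cohomotopy}\label{sec:FiniteType}

\subsection{Twisted stable cohomotopy}
Fix $L:X\to\Phi(E,F)$, and call a cofinite subspace $E'$ \emph{admissible} if every $L_p$ is injective on it. Admissible subspaces form a directed set under reverse inclusion. Let $\Pi(E')$ be the set of proper homotopy classes of continuous proper fibre preserving maps
\[X\times E/E'\to\coker_{E'}L.\]
Restricting to a large sphere and normalizing identifies $\Pi(E')$ with the set of fibrewise homotopy classes of maps of sphere bundles $X\times S(E/E')\to S(\coker_{E'}L)$. The inverse is the cone construction, cf.~\cite{Rot}.

We call a continuous map $f:X\times E\to F$ \emph{$E'$-affine} if $f_p(x+e)=f_p(x)+L_pe$ for all $e\in E'$. Such a map has a \emph{reduction} $\bar f:X\times E/E'\to\coker_{E'}L$. Choose a complement $V$ of $E'$ and left inverses $R_p$ as in Lemma~\ref{lem:Linear}. In the splitting $F\cong\ker R_p\oplus E'$ we have
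\begin{equation}\label{eq:Affine}
f_p(v+w)=\bigl(\bar f_p(v),\,R_pf_p(v)+w\bigr).
\end{equation}
Therefore $f$ is proper if and only if $\bar f$ is. Every fibre preserving map is a reduction, and the $E'$-affine maps with a given reduction form a convex set.

If $E''\subset E'$, then an $E'$-affine map is also $E''$-affine. Lifting to an $E'$-affine map and then reducing modulo $E''$ defines a map $\Pi(E')\to\Pi(E'')$. By \eqref{eq:Affine} it is the suspension $g\mapsto g\oplus\id_{E'/E''}$.

\begin{definition}
We put $\omega_\Gamma(X;L):=\colim_{E'}\Pi(E')$, the colimit being over all admissible subspaces.
\end{definition}

Suppose that $E$ contains each irreducible representation infinitely often and that $X$ is a finite $\Gamma$-CW complex. Then every finite dimensional representation occurs in some $E'/E''$. Furthermore $S(V\oplus\R)$ is the one-point compactification $S^V$, and base points are irrelevant once the target has enough trivial summands. So $\omega_\Gamma(X;L)$ is the group of stable equivariant fibrewise maps from $S^{E/E'}$ to $S^{\coker_{E'}L}$. This is equivariant stable cohomotopy twisted by
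\[\ind L=[X\times E/E']-[\coker_{E'}L],\]
cf.~\cite[Section 2]{BauerFuruta}. For $X$ a point it is $\pi^\Gamma_{\ind L}$. In general $\omega_\Gamma(X;L)$ is only a set.

\subsection{The suspension map}
A Fredholm family with linearization $L$ is of finite type precisely when it is $E'$-affine for some admissible $E'$.

\begin{lemma}\label{lem:Affine}
Every class in $\Pi(E')$ is represented by the reduction of an $E'$-affine proper Fredholm family with linearization $L$. Two $E'$-affine proper Fredholm families with the same class in $\Pi(E')$ are properly homotopic through $E'$-affine families. If both have linearization $L$, the homotopy can be chosen to have linearization $L$.
\end{lemma}

\begin{proof}
The $E'$-affine maps are the maps $L_p(v+w)+\kappa_p(v)$ with $\kappa:X\times V\to F$ continuous. They are Fredholm families as soon as $\kappa$ is $C^r$. If the reductions of two of them are a bounded distance apart, and one of them is proper, then the straight line between them is proper, by \eqref{eq:Affine}.

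Start with any $E'$-affine lift of a representative. Replace $\kappa$ by a smooth approximation $\wtd\kappa$ from Lemma~\ref{lem:Approximation}, and subtract $\chi(v)\,\dd\wtd\kappa_p(0)v$. The total change is bounded and the new linearization is $L$. This proves the first claim. For the others, apply the same procedure over $X\times I$ to a proper homotopy between the two reductions. Then join its ends to the given families by straight lines.
\end{proof}

By this lemma there is a well-defined map
\[\cS:\omega_\Gamma(X;L)\to\F_L^\prop[X],\qquad[\bar f]\mapsto[f],\]
where $f$ is any proper Fredholm family of finite type with linearization $L$.

\begin{proof}[Proof of Theorem~\ref{thm:Families}]
\underline{Surjectivity:} This is Theorem~\ref{thm:Reduction} with $Y=\emptyset$.

\underline{Injectivity:} Let $f$ and $f'$ be of finite type, and let $h$ be a proper homotopy between them with linearization $L$. Apply Theorem~\ref{thm:Reduction} to $h$ and the pair $(X\times I,X\times\partial I)$. We obtain a proper family over $X\times I^2$ with linearization $L$. It equals $h$ on one side of the square and is of finite type on the other three. These three sides form a proper homotopy from $f$ to $f'$ that is $E'$-affine for some admissible $E'$. Its reduction shows that $[\bar f]=[\bar f']$ in $\Pi(E')$.
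\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Main}

In this section $\Gamma$ is trivial, and all spaces and products are given their compactly generated topologies. The topology on $\F_n^\prop(E,F)$ is generated by the compact-open topologies of the derivatives of orders up to $r$, together with the sets
\[\{f\mid f(C)\cap K=\emptyset\},\qquad C\subset E\text{ closed},\quad K\subset F\text{ compact}.\]
For a map $p\mapsto f_p$ on a compact Hausdorff space, these sets have open preimages exactly when every $p\mapsto f_p^{-1}(K)$ is upper semicontinuous. As the sets $f_p^{-1}(K)$ are compact, this is equivalent to the compactness of $f^{-1}(K)$. Thus the continuous maps from a compact Hausdorff space to $\F_n^\prop(E,F)$ are the proper Fredholm families of index $n$.

Fix $L\in\Phi_n(E,F)$. Choose a cofinite subspace on which $L$ is injective, and a biorthogonal sequence in its image. Splitting off one vector of this sequence at a time, together with its preimage, gives for all large $k$ splittings
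\[E=\R^{n+k}\oplus E_k,\qquad F=\R^k\oplus F_k,\qquad L|_{E_k}:E_k\tois F_k,\]
in which $L|_{E_k}=\id_\R\oplus L|_{E_{k+1}}$. Let $\cK$ denote compact operators, and put $\GL_c=\GL(F)\cap(\id+\cK)$. We regard $O(k)$ as a subgroup of $\GL_c$ that fixes $F_k$ pointwise. The following is the Palais-\v{S}varc lemma, see \cite{Palais,Svarc} and \cite[Theorem 1.3]{ElworthyTromba}. We give a proof that applies to every Banach space.

\begin{lemma}\label{lem:PalaisSvarc}
We have $\pi_m(\GL_c,O(k))=0$ for $m<k$.
\end{lemma}

\begin{proof}
Let $A:(D^m,\partial D^m)\to(\GL_c,O(k))$. Apply Lemma~\ref{lem:Linear}(iii) to the Fredholm operators $(1-t)A+t\id$ and a cofinite subspace $F'\subset F_k$ on which they are injective. Then $U_tA$ is a homotopy in $\GL_c$, relative to the boundary, to a map whose values are the identity on $F'$. Let $W'$ be a complement of $F'$ in $F_k$, and put $W=\R^k\oplus W'$. Scaling the off-diagonal block $W\to F'$ to zero moves the map into $\GL(W)$, again relative to the boundary. Finally, the pair $(\GL(W),O(k))$ is $(k-1)$-connected.
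\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
\underline{The fibre:} By Lemma~\ref{lem:Lifting} the linearization is a Serre fibration. Let $\cP_L$ be its fibre over $L$, and let $\cP$ be the preimage of the contractible set $L+\cK$. The inclusion $\cP_L\subset\cP$ is a weak equivalence.

Put $\cQ_k=\F_n^\prop(\R^{n+k},\R^k)$. The maps $g\mapsto g\oplus L|_{E_k}$ send $\cQ_k$ to $\cP$. They are $O(k)$-equivariant and compatible with the stabilizations $g\mapsto g\oplus\id_\R$. Both $\cQ_k$ and, through the cone construction, $\Map(S^{n+k-1},S^{k-1})$ include as weak equivalences in the space of continuous proper maps $\R^{n+k}\to\R^k$. These inclusions respect the $O(k)$-actions and the stabilizations. So the telescope $\cQ$ of the spaces $\cQ_k$ is a model for $Q_n$.

Let $X$ be a finite CW complex, and view $L$ as a constant family over $X$. By Freudenthal's theorem, $\Pi(E_k)\to\Pi(E')$ is a bijection for all cofinite $E'\subset E_k$ once $k$ is large. Hence $\omega(X;L)=\colim_k\Pi(E_k)=[X,\cQ]$. By Lemma~\ref{lem:Affine} the map
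\[[X,\cQ]\to[X,\cP]\cong[X,\cP_L]=\F^\prop_L[X]\]
is $\cS$, so it is a bijection by Theorem~\ref{thm:Families}.

These are free homotopy classes, so we still have to deal with base points. Since $\cQ$ is weakly equivalent to a loop space, every map $S^1\vee S^m\to\cQ$ extends over $S^1\times S^m$. By the bijection, the same holds for maps to $\cP$. Thus the components of both spaces are simple, and their homotopy groups are the sets of free homotopy classes of spheres. We conclude that $\cQ\to\cP$ is a weak equivalence. As $L$ was arbitrary, this proves the statement about the fibres.

\underline{The total space:} We claim that the multiplication
\begin{equation}\label{eq:Principal}
\GL(F)\times(L+\cK)\to\Phi_n(E,F)
\end{equation}
is a principal $\GL_c$-bundle, for the action $T\cdot(A,L')=(AT^{-1},TL')$. Let $R$ be an inverse of $L$ modulo operators of finite rank. If $L'\in\Phi_n(E,F)$, then $L'R$ has index zero, so it differs from some $A\in\GL(F)$ by an operator of finite rank. Then $AL-L'$ has finite rank, which proves surjectivity. For $L''$ near $L'$ the operator $A''=A+(L''-L')R$ is invertible, and $A''L-L''$ has finite rank. So $L''\mapsto(A'',(A'')^{-1}L'')$ is a local section. If $AL\equiv A'L$ modulo $\cK$, then $A^{-1}A'\in\GL_c$, so the fibres are the orbits. The action is free, and the claim follows.

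Pulling \eqref{eq:Principal} back along the linearization, we find that
\[\GL(F)\times\cP\to\F_n^\prop(E,F),\qquad(A,f)\mapsto A\circ f,\]
is a principal $\GL_c$-bundle. Hence $\F_n^\prop(E,F)\simeq(\GL(F)\times\cP)_{h\GL_c}$. Now consider the maps
\[(\GL(F)\times\cQ_k)_{hO(k)}\to(\GL(F)\times\cP)_{h\GL_c}.\]
They are maps of fibrations covering $BO(k)\to B\GL_c$. In the homotopy colimit over $k$ they are weak equivalences on the bases, by Lemma~\ref{lem:PalaisSvarc}, and on the fibres, by the first step. So they induce a weak equivalence of total spaces, and this is the map induced by \eqref{eq:Suspension}.
\end{proof}

The proof also identifies the linearization with the projection $(\GL(F)\times Q_n)_{hO}\to\GL(F)_{hO}\simeq\Phi_n(E,F)$.

\begin{proof}[Proof of Corollary~\ref{cor:Components}]
The components of a homotopy quotient by $O$ are the orbits of $\pi_0O=\{\pm1\}$ on the set of components, and a reflection acts on $\pi_0Q_n=\pi_n^S$ by inversion. This gives the bijection.

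A map of class zero is properly homotopic to $A\circ(g\oplus L|_{E_k})$ with $g(v)=(|v|^2,0,\dots,0)$, which is not surjective. Conversely, suppose that $f$ omits a value $y$. The proper homotopy $f-ty$ and Lemma~\ref{lem:NoZeros} allow us to assume that $f$ is of finite type and has no zeros. Choose $A\in\GL(F)$ such that $AL-\dd f(0)$ has finite rank. Then $A^{-1}\circ f$ is $E'$-affine for small $E'$, and by \eqref{eq:Affine} its reduction has no zeros. The associated map of spheres therefore extends over the ball, so its class is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Kuiper}]
When $\GL(F)$ is contractible the linearization becomes the fibration $Q_n\to(Q_n)_{hO}\to BO$. At a point $g\in Q_n$ of class $\alpha$, its connecting homomorphism is induced by the orbit map $T\mapsto T\circ g$. Up to sign this is the $J$-homomorphism followed by multiplication by $\alpha$, which gives the exact sequence. The components of degree $\pm1$ in $Q_0$ form the monoid $G$ of stable self-equivalences of spheres, on which $O$ acts by multiplication. The homotopy quotient is $G/O$, which is connected.
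\end{proof}

As an illustration, let $\GL(F)$ be contractible and let $L:S^{4j}\to\Phi_0(E,F)$ represent $\ell$ times a generator of $\pi_{4j}(BO)\cong\Z$. The image of $J$ in $\pi^S_{4j-1}$ is cyclic, of order the denominator of $B_{2j}/4j$, where $B_{2j}$ is the Bernoulli number \cite{Adams,Quillen}. Hence $L$ is the linearization of a proper family of maps of degree $\pm d$ if and only if this denominator divides $d\ell$. Over $S^4$ the condition is $24\mid d\ell$. The class $J(\ind L)$ appears earlier, as an obstruction in bifurcation theory, in the work of Pejsachowicz \cite{Pejsachowicz}.

\section{Equivariant maps and the proof of Corollary~\ref{cor:Equivariant}}\label{sec:Equivariant}

We return to a compact Lie group $\Gamma$, and take $X$ to be a point. When the linearization is allowed to move, the degree is only defined up to linear automorphisms of the target sphere. The role of these automorphisms in Bauer-Furuta theory was analysed by Okonek and Teleman \cite{OkonekTeleman}. In the setting of Corollary~\ref{cor:Equivariant} they are the only ambiguity.

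\begin{proof}[Proof of Corollary~\ref{cor:Equivariant}]
By Theorem~\ref{thm:Reduction} every class contains a map of finite type. Let $f$ and $f'$ be of finite type, with linearizations $L$ and $L'$. We claim that they are properly homotopic if and only if, for some sufficiently small cofinite $E'$, there is an isomorphism of representations
\[\phi:\H/L(E')\to\H/L'(E')\]
such that $\bar f'$ is properly homotopic to $\phi\circ\bar f$.

If $f$ and $f'$ are homotopic, Theorem~\ref{thm:Reduction} for the pair $(I,\partial I)$ provides a homotopy of finite type between them. Its reduction takes values in a $\Gamma$-vector bundle over $I$, and a trivialization of this bundle gives $\phi$. Conversely, using invariant complements we lift $\phi$ to an equivariant $A\in\GL(\H)$ with $AL=L'$ on $E'$. The group of equivariant automorphisms of $\H$ is connected \cite{Segal}, so $f\simeq A\circ f$. By Lemma~\ref{lem:Affine} we have $A\circ f\simeq f'$. This proves the claim.

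In particular $\alpha=\ind L\in RO(\Gamma)$ is an invariant. Every $\alpha$ occurs, by the hypothesis on $\H$. Fix $L$ of index $\alpha$. If $L'$ has the same index, then $\H/L'(E')\cong\H/L(E')$. By the claim and Lemma~\ref{lem:Affine}, the classes of index $\alpha$ are therefore the orbits in $\omega_\Gamma(*;L)=\pi^\Gamma_\alpha$ of the equivariant automorphisms of the representations $W=\H/L(E')$.

By Schur's lemma the automorphism group of $W$ is a product of general linear groups over the reals, the complex numbers and the quaternions. Its group of components is thus generated by the maps that are $-\id$ on one irreducible summand $T$ and the identity on a complement. Such a map acts on $\pi^\Gamma_\alpha$ as multiplication by the class of $-\id:S^T\to S^T$. Each $T$ occurs in $W$ for small $E'$, so the orbits are those of $\mathcal E$.
\end{proof}

Finally we compare the degree $\cS^{-1}$ with the invariant of \v{S}varc and of Bauer and Furuta. Let $E$ and $F$ be Hilbert $\Gamma$-spaces. Let $f=L+\kappa$, where $\kappa$ is $C^r$, maps bounded sets to relatively compact sets, and has $\dd\kappa(0)=0$. Assume that preimages of bounded sets under $f$ are bounded. Then $f$ is a proper Fredholm map. The monopole map of a closed four-manifold with $b_1=0$ is of this form \cite[Section 3]{BauerFuruta}.

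Choose $a>0$ such that $\|f(x)\|\ge1$ for $\|x\|\ge a$. Choose a finite dimensional subspace $W\subset F$, transverse to $L$, whose orthogonal projection $\pi$ satisfies $\|\kappa-\pi\kappa\|\le\frac12$ on the ball of radius $a$. Put $V=L^{-1}(W)$. The Bauer-Furuta class is represented by the restriction of $L+\pi\kappa$ to the sphere of radius $a$ in $V$, as a map to $W\setminus\{0\}$, see \cite[Section 2]{BauerFuruta}.

\begin{lemma}
The degree of $f$ is its Bauer-Furuta class.
\end{lemma}

\begin{proof}
Write $x=v+w$ with $v\in V$ and $w\in V^\perp$, and put $q_t(x)=(\|v\|^2+t\|w\|^2)/a^2$. Follow the straight line from $f$ to $L+\pi\kappa$, and then the homotopy $Lx+\pi\kappa(v+tw)$, with $t$ decreasing from $1$ to $0$, to the map $g(x)=Lx+\pi\kappa(v)$. Both homotopies are proper on the ball of radius $a$. The first has no zeros on its boundary, by the choice of $W$. The zeros of the second lie in $V$ and do not depend on $t$, so it has none there either. Moreover $g$ is proper on $\{q_0\le1\}$, and its zeros lie in $V$. Lemma~\ref{lem:Stretch} gives proper homotopies
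\[f\simeq f^{q_1}\simeq g^{q_1}\simeq g^{q_0},\]
all with linearization $L$. The last map is $V^\perp$-affine, and $F/L(V^\perp)\cong W$. On large spheres its reduction is homotopic, through maps without zeros, to the restriction of $L+\pi\kappa$ to the sphere of radius $a$ in $V$.
\end{proof}

By Theorem~\ref{thm:Families}, the Bauer-Furuta class therefore determines such a map up to equivariant proper Fredholm homotopy with fixed linearization. It is also invariant under all such homotopies, including those that leave the class of compact perturbations of $L$.

\end{document}
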